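\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\aq}{\mathfrak a_{\mathrm q}}
\newcommand{\aqc}{\mathfrak a^*_{\mathrm q\C}}
\newcommand{\aF}{\mathfrak a_{F\mathrm q}}
\newcommand{\aFc}{\mathfrak a^*_{F\mathrm q\C}}
\newcommand{\oC}{{}^\circ\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
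\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The full Paley-Wiener space of a reductive symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive symmetric space $X=G/H$, the Fourier image of the space of all compactly supported smooth functions, $K$-finite or not, is determined. For each $K$-type the Arthur-Campoli relations are reduced to finitely many conditions of split rank one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A function on $\R$ is smooth and compactly supported precisely when its Fourier transform is entire, of exponential type and rapidly decreasing. For a reductive symmetric space $X=G/H$, a theorem of this kind was proved by van den Ban and Schlichtkrull \cite{PW}, who extended it to distributions in \cite{PWd}. It differs from its Euclidean model in two respects. First, it concerns only functions that are finite under a maximal compact subgroup $K$. Second, the image is cut out by the Arthur-Campoli relations. These are all the linear relations among the Laurent coefficients of the Eisenstein integrals, at arbitrary finite sets of points, and they are not known explicitly. In this paper we remove the assumption of $K$-finiteness, and we reduce the relations to split rank one.

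Theorems with explicit relations and without $K$-finiteness are known for Riemannian symmetric spaces (Helgason \cite{GASS}), for complex groups (Zhelobenko \cite{Zh}), and for groups with one conjugacy class of Cartan subgroups (Delorme \cite{D82}). For a general group, the $K$-finite theorem is due to Arthur \cite{Ar}. Delorme \cite{D05} removed the $K$-finiteness for linear groups, using intertwining conditions that are equivalent to the Arthur-Campoli relations \cite{BSo}. These conditions are worked out for some small groups in \cite{OP2}. Certain real hyperbolic spaces are treated without $K$-finiteness in \cite{An}. As far as we know, the reduction to rank one is new also in the case of a general group.

The Fourier transform of a compactly supported smooth function of a fixed $K$-type is a meromorphic function $\varphi$. It satisfies functional equations for the Weyl group and an estimate of exponential type. To every function $\varphi$ with these properties, and every set $F$ of simple roots, we attach a residue $\varphi_F$, whose values are functions on symmetric spaces of the Levi subgroup $M_F$. If $F$ has one element, $\varphi_F$ is a finite sum of ordinary residues in one variable. Our first result (Thm.~\ref{t:rank1}) says that $\varphi$ is a Fourier transform if and only if these one-variable residues take their values in the discrete series. In particular, the relations which in \cite[Thm.~6.2]{PW} are induced from split rank one imply all the others.

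The second result (Thm.~\ref{t:full}) describes the image of $C_c^\infty(X)$. The additional condition is that $\varphi$ and its residues $\varphi_F$ decrease rapidly on the imaginary axes, jointly in the spectral parameter and the $K$-type. For general $G$ the decrease is measured by $L^2$-norms. For algebraic $G$ we show that it can be measured pointwise (Thm.~\ref{t:sup}); we have not proved this refinement for other groups of Harish-Chandra's class. One might hope that the estimates for $\varphi$ alone would suffice. This is so only if $L^2(X)$ equals its most continuous part. In fact, every other series in the Plancherel formula requires its own estimate (Thm.~\ref{t:sharp}).

The proofs use the theorem of \cite{PW} and the residue calculus behind it. The new point in the reduction to rank one is that the Arthur-Campoli relations define a \emph{free} module over a ring of entire functions (Thm.~\ref{t:free}). The residues of higher rank can be removed by invariant differential operators whose common zeros have codimension two, and by freeness such a set is negligible. The construction of generators follows the separation of variables of Kostant and Rallis \cite{KR}, and their transforms play the role that Kostant's matrices have in \cite{GASS}. For groups, distributions supported on $K$ were related to the Arthur-Campoli relations in \cite{Ar} and \cite{BSo}. Descriptions by conditions in codimension one are familiar for affine Hecke algebras \cite{GKV}.

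The passage to all $K$-types rests on the Plancherel formula, as it does in \cite{D05}. The pointwise version needs in addition a bound for the Fourier transform that is polynomial in the $K$-type, uniformly over the inducing discrete series. We obtain it by tensoring with a finite dimensional representation, a method taken from \cite{VW} and \cite{B92}. What has to be added is a determination of the denominator, with its dependence on the inducing representation (Lemma~\ref{l:BS}).

The results are stated in Section 3. Theorems \ref{t:rank1} and \ref{t:full} are proved in Sections 4--6, and Theorem \ref{t:sup} in Sections 7 and 8. The final section shows that the estimates cannot be dispensed with.

\section{Notation}

Unexplained notation is that of \cite[\S\S 2, 5]{PW}. Thus $G$ is of Harish-Chandra's class, $H$ is open in the fixed group of an involution $\sigma$, and $K$ belongs to a Cartan involution $\theta$ commuting with $\sigma$. The space $\aq$ is maximal abelian in $\fs=\mathfrak p\cap\mathfrak q$, with root system $\Sigma$, simple roots $\Delta$ and Weyl group $W$. We assume that $X$ is not compact, so that $r=\dim\aq\ge1$. Inner products come from an invariant form that extends the Killing form of $[\fg,\fg]$, and $\Omega$ is its Casimir operator. Measures are normalized as in \cite[\S5]{Pl1}. A number $R>0$ is fixed, and $C_R^\infty$ denotes smooth functions supported in $K\exp(B_R)H$, where $B_R\subset\aq$ is the closed ball of radius $R$.

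Let $(\tau,V_\tau)$ be a finite dimensional unitary representation of $K$. The normalized Eisenstein integral $E^\circ(\lambda:x)$, $\lambda\in\aqc$, maps
\[
\oC\simeq\bigoplus_{w\in\mathcal W}V_\tau^{M\cap K\cap wHw^{-1}}
\]
to $V_\tau$; here $\mathcal W$ represents $W/W_{K\cap H}$. On the dense open set $X_+$ it is the sum over $s\in W$ of $E_{+,s}(\lambda)=E_+(s\lambda)C^\circ(s:\lambda)$. The function $E_+(\lambda:aw)\psi$ is a series in the $a^{\lambda-\rho-\kappa}$, $\kappa\in\N\Delta$, with leading coefficient $\psi_w$. With $E^*(\lambda:x)=E^\circ(-\bar\lambda:x)^*$, the Fourier transform of a $\tau$-spherical function is
\begin{equation}\label{e:F}
\cF f(\lambda)=\int_XE^*(\lambda:x)f(x)\,dx .
\end{equation}

On functions with poles of a given order along affine root hyperplanes, a Laurent functional acts by clearing the denominators and taking a linear combination of derivatives at finitely many points. Every such expression comes from a Laurent functional \cite[Lemma 10.5]{AF}. An \emph{Arthur-Campoli functional} is a Laurent functional that annihilates $E^*(\,\cdot:x)$ for all $x$.

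Let $\bar{\mathfrak a}^*_{\mathrm q}(P,0)$ be the set of $\lambda$ with $\re\langle\lambda,\alpha\rangle\le0$ for all $\alpha\in\Delta$. Let $\pi$ be the polynomial \cite[(2.9)]{PW} that clears the poles of $E^*$ on this set. We denote by $\cP_R(X:\tau)$ the space of meromorphic functions $\varphi:\aqc\to\oC$ with the following properties:
\begin{itemize}
\item[(i)] $\varphi(s\lambda)=C^\circ(s:\lambda)\varphi(\lambda)$ for all $s\in W$;
\item[(ii)] $\pi\varphi$ is holomorphic near $\bar{\mathfrak a}^*_{\mathrm q}(P,0)$, and for every $n\in\N$ the function $(1+|\lambda|)^ne^{-R|\re\lambda|}\pi(\lambda)\varphi(\lambda)$ is bounded on that set.
\end{itemize}
By \cite[Lemmas 9.3, 10.2]{PW} this is the space of \cite[Def.~4.1]{PW}. By the same lemmas, the poles of its elements lie along a fixed locally finite set of real affine root hyperplanes, with orders bounded independently of $\varphi$, and apart from these poles the elements decrease rapidly on vertical strips. For $\eta$ sufficiently antidominant put
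\[
\cT\varphi(x)=|W|\int_{\eta+i\aq^*}E_+(\lambda:x)\varphi(\lambda)\,d\lambda,\qquad x\in X_+ .
\]
We use the $K$-finite Paley-Wiener theorem in the following form; see \cite[Thm.~3.6, Lemma 3.8, Rem.~4.3 and the proof of Thm.~4.5]{PW}.

\begin{theorem}[van den Ban and Schlichtkrull]\label{t:BS}
The transform $\cF$ maps $C_R^\infty(X:\tau)$ injectively into $\cP_R(X:\tau)$. For $\varphi\in\cP_R(X:\tau)$ the following are equivalent: $\varphi$ lies in the image; $\varphi$ is annihilated by all Arthur-Campoli functionals; $\cT\varphi$ extends smoothly to $X$.
\end{theorem}

For $F\subset\Delta$ let $P_F=M_FA_FN_F$ be the standard parabolic subgroup, and let $X_{F,v}=M_F/M_F\cap vHv^{-1}$ for $v\in{}^F\mathcal W$. The space $\oC$ is the direct sum of its analogues for the $X_{F,v}$, with injections $\mathrm i_{F,v}$ and projections $\pr_{F,v}$. Let $\cA_{F,v}$ be the discrete part of $L^2(X_{F,v}:\tau_F)$, which is finite dimensional, and let $\cA_F=\bigoplus_v\cA_{F,v}$. Then $\cA_\emptyset=\oC$.

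We fix the residue weight $t$ that gives equal weights to the chambers in each intersection of root hyperplanes, and put $c_F=[W:W_F]\,t(\aF^+)>0$. With the residue operators of \cite{RC}, let
\[
\Res_F=|W_F|\sum_{\lambda\in\Xi_F}\Res^{{}^*P,{}^*t}_\lambda,\qquad E_+^F=\sum_{s\in W^F}E_{+,s}.
\]
Here $\Xi_F\subset\aF^{*\perp}$ is a sufficiently large finite set, depending on $\tau$; enlarging it does not change the expressions below. Thus $\Res_F$ is a Laurent functional with real support. By \cite[(8.2), (8.3) and the proof of Lemma 8.2]{PW}, every $\varphi\in\cP_R(X:\tau)$ satisfies $\cT\varphi=\sum_F\cT_F\varphi$, where
\begin{equation}\label{e:TF}
\cT_F\varphi(x)=c_F\int_{\varepsilon_F+i\aF^*}\Res_F\big[E_+^F(\nu+\cdot:x)\varphi(\nu+\cdot)\big]\,d\nu
\end{equation}
and $\varepsilon_F$ is a small element of the positive chamber.

The generalized Eisenstein integrals $E_F^\circ(\nu)\psi\in C^\infty(X:\tau)$, for $\psi\in\cA_F$, are meromorphic in $\nu\in\aFc$ and regular on $i\aF^*$. They define transforms $\cF_F$ as in (\ref{e:F}). The Plancherel formula of Delorme and of van den Ban and Schlichtkrull, in the form of \cite{Pl1}, reads
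\begin{equation}\label{e:Pl}
\|f\|_2^2=\sum_{F\subset\Delta}c_F\int_{i\aF^*}\|\cF_Ff(\nu)\|^2\,d\nu .
\end{equation}

Let $\fb\supset\aq$ be a $\theta$-stable Cartan subspace of $\mathfrak q$, with Weyl group $W(\fb)$. Order its roots compatibly with $\Sigma$, let $\rho_\fb$ be half the sum of the positive roots with multiplicities, and put $\fb_\R^*=i(\fb\cap\mathfrak k)^*+\aq^*$. The Harish-Chandra isomorphism $\gamma$ maps the algebra $\D(X)$ of invariant differential operators onto $S(\fb)^{W(\fb)}$. The top degree part of $\gamma(D)$ is the restriction of the principal symbol of $D$, and $\gamma(\Omega:\lambda)=\langle\lambda,\lambda\rangle-|\rho_\fb|^2$.

Each $\cA_{F,v}$ is an orthogonal sum of joint eigenspaces for $\D(X_{F,v})$. Such an eigenspace has a \emph{parameter} $\Lambda\in\fb_\R^*$, orthogonal to $\aF^*$. For $\psi$ in the eigenspace, $D\in\D(X)$ acts on $E^\circ_F(\nu)\psi$ by the scalar $\gamma(D:\Lambda+\nu)$, and it acts by the same scalar on the corresponding component of $\cF_Ff(\nu)$; see \cite[\S\S14, 16, 19]{Pl1}. For $F=\emptyset$ we write $\oC=\bigoplus_\Lambda\oC^\Lambda$ and $\varphi=\sum_\Lambda\varphi^\Lambda$. In this case $D$ acts by that scalar also on $E_{+,s}(\nu)\psi$.

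\section{The Paley-Wiener space. Main results}

We begin with a fixed representation $\tau$.

\begin{defi}
Let $\varphi\in\cP_R(X:\tau)$ and $F\subset\Delta$. For generic $\nu\in\aFc$, the \emph{residue} $\varphi_F(\nu)$ is the tuple of the functions
\[
\varphi_{F,v}(\nu)(y)=\Res_F\big[E_+(X_{F,v}:\cdot:y)\pr_{F,v}\varphi(\nu+\cdot)\big],\qquad y\in X_{F,v,+},
\]
indexed by $v\in{}^F\mathcal W$.
\end{defi}

Thus $\varphi_\emptyset=\varphi$. If $F=\{\alpha\}$ we use the subscript $\alpha$. Up to a nonzero constant,
\begin{equation}\label{e:res1}
\varphi_{\alpha,v}(\nu)(y)=\sum_{z_0\le0}\ \operatorname*{res}_{z=z_0}\ E_+(X_{\alpha,v}:z\alpha:y)\pr_{\alpha,v}\varphi(\nu+z\alpha),
\end{equation}
where a residue at $0$ is counted with weight $\frac12$. The sum is over a finite set of real numbers that is independent of $\nu$ and $\varphi$.

\begin{theorem}\label{t:rank1}
For $\varphi\in\cP_R(X:\tau)$ the following are equivalent.
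\begin{itemize}
\item[(a)] $\varphi=\cF f$ for some $f\in C_R^\infty(X:\tau)$.
\item[(b)] For all $\alpha\in\Delta$, all $v$, and all Arthur-Campoli functionals $\cL$ of $X_{\alpha,v}$ with real support, $\cL[\pr_{\alpha,v}\varphi(\nu+\cdot)]=0$ for generic $\nu$.
\item[(c)] For all $\alpha\in\Delta$ and generic $\nu$, $\varphi_\alpha(\nu)$ belongs to $\cA_\alpha$.
\end{itemize}
If they hold, then $\varphi_F=\cF_Ff$ for every $F\subset\Delta$.
\end{theorem}

By (\ref{e:res1}), condition (c) is a finite system of linear equations with constant coefficients. Its unknowns are Laurent coefficients of $\varphi$ along finitely many hyperplanes orthogonal to simple roots. For split spaces, such as a split group or $\mathrm{GL}(p+q,\R)/\mathrm O(p,q)$, it takes a particularly simple form.

\begin{cor}
Assume that $\aq$ is maximal abelian in $\mathfrak q$. A function $\varphi\in\cP_R(X:\tau)$ satisfies {\rm(a)} if and only if the following holds for all $\alpha\in\Delta$ and $z_0<0$. The pole of $\varphi$ along $z_0\alpha+\alpha^\perp_\C$ is at most simple, and the values $\eta$ of its residue satisfy $E_+(X_{\alpha,v}:z_0\alpha)\pr_{\alpha,v}\eta\in\cA_{\alpha,v}$ for all $v$.
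\end{cor}

\begin{proof}
Since $M/M\cap H$ is finite, the Casimir equation determines the $k$-th coefficient of $E_+(X_{\alpha,v}:z\alpha)$ from the preceding ones by division by $k(k-2z)$. Hence this function is regular for $z\le0$. The function $\varphi$ has no pole along $z=0$, because $\pi$ has no zeros on $i\aq^*$. The terms of (\ref{e:res1}) are generalized eigenfunctions of the Casimir operator with distinct eigenvalues, and this operator is semisimple on $\cA_{\alpha,v}$. So (c) holds if and only if each term is an eigenfunction in $\cA_{\alpha,v}$. A multiple pole would put a logarithm into the leading term, which is impossible for an eigenfunction since $z_0\ne0$.
\end{proof}

We now let the $K$-type vary. For $\delta\in\widehat K$ let $\tau_\delta$ be the representation by left multiplication on $\operatorname{End}V_\delta$, with the norm $\|A\|^2=\dim\delta\,\operatorname{tr}AA^*$. For $f\in C_c^\infty(X)$ put
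\[
f_\delta(x)=\int_Kf(kx)\delta(k)^{-1}dk,\qquad \cF f=(\cF f_\delta)_{\delta\in\widehat K}.
\]
The maps $f\mapsto f_\delta$ identify the isotypic components of $C_R^\infty(X)$ with the spaces $C_R^\infty(X:\tau_\delta)$, and $\|f\|_2^2=\sum_\delta\|f_\delta\|_2^2$. Let $-|\delta|^2$ be the eigenvalue in $\delta$ of the Laplacian of $K$.

\begin{defi}\label{d:PW}
The \emph{Paley-Wiener space} $\PW_R(X)$ consists of the families $\varphi=(\varphi_\delta)_{\delta\in\widehat K}$ such that each $\varphi_\delta$ belongs to $\cP_R(X:\tau_\delta)$ and satisfies (c), and such that
\begin{equation}\label{e:norm}
\|\varphi\|_{F,n}^2=\sum_{\delta\in\widehat K}\int_{i\aF^*}(1+|\delta|+|\nu|)^{2n}\,\|(\varphi_\delta)_F(\nu)\|^2\,d\nu<\infty
\end{equation}
for all $F\subset\Delta$ and $n\in\N$. It carries the topology of these seminorms.
\end{defi}

The norm under the integral is that of $\cA_F$. It makes sense by the last assertion of Theorem \ref{t:rank1}.

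\begin{theorem}\label{t:full}
For every $R>0$, the map $\cF:C_R^\infty(X)\to\PW_R(X)$ is an isomorphism of Fr\'echet spaces. Hence $\cF$ identifies $C_c^\infty(X)$ with the inductive limit of the spaces $\PW_R(X)$.
\end{theorem}

We call $X$ \emph{algebraic} if $G$ is the group of real points of a connected reductive algebraic group $G_\C$, and $\sigma$ and $\theta$ are algebraic.

\begin{theorem}\label{t:sup}
If $X$ is algebraic, then $\PW_R(X)$ and its topology are unchanged when the seminorms {\rm(\ref{e:norm})} are replaced by
\begin{equation}\label{e:sup}
\sup_{\delta\in\widehat K,\ \nu\in i\aF^*}(1+|\delta|+|\nu|)^n\,\|(\varphi_\delta)_F(\nu)\| .
\end{equation}
\end{theorem}

\section{Distributions on the compact orbit}

In this section we determine all solutions of the Arthur-Campoli relations, without growth conditions. Let $\cD$ be the space of $\tau$-spherical generalized functions on $X$ supported in $X_0=KH/H$. Their Fourier transforms are defined by (\ref{e:F}). Recall that $X\simeq K\times_{K\cap H}\fs$, with $X_0$ as the zero section.

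\begin{lem}\label{l:AC}
A Laurent functional annihilates $\cF\cD$ if and only if it is an Arthur-Campoli functional.
\end{lem}

\begin{proof}
The function $g(x)=\cL E^*(\,\cdot:x)$ is $K$-finite and $\Omega$-finite, hence analytic, and $\cL\cF u$ is its pairing with $u$. Suppose that this pairing vanishes for all $u\in\cD$. By averaging over $K$, it vanishes for every $V_\tau$-valued distribution supported in $X_0$. Then $g$ is flat along $X_0$, which meets every component of $X$, and so $g=0$. The converse is clear.
\end{proof}

The homogeneous $W(\fb)$-invariants of positive degree have no common zero in $\aqc\setminus\{0\}$. We can therefore choose $D_1=\Omega,D_2,\dots,D_r\in\D(X)$, of positive orders $d_1,\dots,d_r$, whose principal symbols have no common zero there. The polynomial maps
\[
\Gamma_\Lambda:\aqc\to\C^r,\qquad\Gamma_\Lambda(\lambda)=\big(\gamma(D_i:\Lambda+\lambda)\big)_{i=1}^r,
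\]
are then finite, of degree $d=d_1\cdots d_r$. For a function $h$ on $\C^r$ and a $\oC$-valued function $\varphi$, define $h\cdot\varphi$ by
\[
(h\cdot\varphi)^\Lambda=(h\circ\Gamma_\Lambda)\,\varphi^\Lambda .
\]
If $h$ is only given on an open set $U$, the $\Lambda$-component is defined on $\Gamma_\Lambda^{-1}(U)$. For a polynomial $h$ we write $h(D)=h(D_1,\dots,D_r)$. Then $\cF(h(D)u)=h\cdot\cF u$.

\begin{lem}\label{l:gen}
The $\C[D_1,\dots,D_r]$-module $\cD$ is generated by elements $u_1,\dots,u_m$, where $m\le d\dim\oC/|W|$.
\end{lem}

\begin{proof}
Restriction to the fiber $\fs$ identifies $\cD$ with the space of $K\cap H$-equivariant $V_\tau$-valued distributions on $\fs$ supported at $0$. For the filtration by order,
\[
\operatorname{gr}\cD=(S(\fs)\otimes V_\tau)^{K\cap H}.
\]
The operator $D_i$ acts on this space by multiplication with $q_i$, the restriction of its principal symbol to the conormal space $\fs^*$.

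The common zeros of $q_1,\dots,q_r$ in $\fs_\C^*$ form a cone that meets the $r$-dimensional space $\aqc$ only at $0$. The cone thus has codimension $r$, and the $q_i$ are a regular sequence. It follows that $S(\fs)=\C[q]\otimes\mathcal H$, where $\mathcal H$ is a graded $K\cap H$-stable complement to the ideal they generate. Hence $\operatorname{gr}\cD$ is a graded free $\C[q]$-module.

Since $\fs=\Ad(K\cap H)\aq$, restriction embeds this module into
\[
\big(S(\aq)\otimes V_\tau^{M\cap K\cap H}\big)^{W_{K\cap H}}.
\]
The fraction field of $S(\aq)$ has degree $d$ over $\C(q)$, and it is a multiple of the regular representation of $W_{K\cap H}$. The displayed module therefore has rank $d\dim V_\tau^{M\cap K\cap H}/|W_{K\cap H}|=d\dim\oC/|W|$. Now lift a homogeneous basis of $\operatorname{gr}\cD$ to $\cD$.
\end{proof}

\begin{lem}\label{l:indep}
Let $h_1,\dots,h_m$ be holomorphic on an open subset of $\C^r$. If $\sum_jh_j\cdot\cF u_j=0$, then all $h_j$ vanish.
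\end{lem}

\begin{proof}
For $\zeta\in\C^r$ let $Z=\bigcup_\Lambda\Gamma_\Lambda^{-1}(\zeta)$. Outside a countable union of hypersurfaces, $\zeta$ has the following properties:
\begin{itemize}
\item[(1)] it is a regular value of each $\Gamma_\Lambda$;
\item[(2)] each $\lambda\in Z$ has trivial stabilizer in $W$, and $E^\circ$ and all $E_{+,s}$ are regular at $-\bar\lambda$;
\item[(3)] if $\lambda,\lambda'\in Z$, $s\in W$ and $\kappa=s\lambda-\lambda'\in\Z\Sigma$, then $\kappa=0$.
\end{itemize}
For (3), note that $D_1=\Omega$ gives $\langle\lambda,\lambda\rangle+|\Lambda|^2=\langle s\lambda-\kappa,s\lambda-\kappa\rangle+|\Lambda'|^2$. If $\kappa\ne0$, this confines $\lambda$ to a hyperplane.

Fix such a $\zeta$. For $\lambda\in Z$ let $U_\lambda$ be the sum of the $\oC^\Lambda$ with $\Gamma_\Lambda(\lambda)=\zeta$. By (1), $U=\bigoplus_\lambda U_\lambda$ has dimension $d\dim\oC$. Let $\operatorname{ev}:\cD\to U$ send $u$ to the $U_\lambda$-components of the values $\cF u(\lambda)$. Since $\operatorname{ev}(D_iu)=\zeta_i\operatorname{ev}u$, the image is spanned by the $\operatorname{ev}u_j$.

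From each $W$-conjugacy class in $Z$ choose a point for which $\dim U_\lambda$ is maximal, and call the resulting set $Z'$. Suppose that $\sum_{\lambda\in Z'}E^\circ(-\bar\lambda)\psi_\lambda=0$, with $\psi_\lambda\in\oC$. By (2) and (3), the coefficient of $a^{-\bar\lambda-\rho}$ in the expansion of this sum at $aw$ is $(\psi_\lambda)_w$. Hence all $\psi_\lambda$ vanish. By Lemma \ref{l:AC}, the map $u\mapsto(\cF u(\lambda))_{\lambda\in Z'}$ is therefore surjective. Consequently
\[
\operatorname{rank}\operatorname{ev}\ \ge\ \sum_{\lambda\in Z'}\dim U_\lambda\ \ge\ d\dim\oC/|W|\ \ge\ m .
\]
Thus the $\operatorname{ev}u_j$ are linearly independent, and the $h_j$ vanish on a dense set.
\end{proof}

\begin{theorem}\label{t:free}
Let $\varphi:\aqc\to\oC$ be meromorphic, with poles along a locally finite set of affine root hyperplanes. Then $\varphi$ is annihilated by all Arthur-Campoli functionals if and only if
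\begin{equation}\label{e:free}
\varphi=\sum_{j=1}^mh_j\cdot\cF u_j
\end{equation}
with entire functions $h_j$ on $\C^r$. These functions are unique.
\end{theorem}

\begin{proof}
Assume (\ref{e:free}). In computing $\cL\varphi$ we may replace the $h_j$ by polynomials with the same jets at finitely many points. Then $\varphi$ is replaced by an element of $\cF\cD$, and Lemma \ref{l:AC} applies.

For the converse fix $\zeta\in\C^r$. Let $\cO_\zeta$ be the ring of holomorphic germs at $\zeta$, with maximal ideal $\mathfrak m$. Put $\varpi_\lambda=\prod_{\alpha\in\Sigma}\langle\alpha,\cdot-\lambda\rangle$ and
\[
\cN=\bigoplus_{(\Lambda,\lambda):\ \Gamma_\Lambda(\lambda)=\zeta}\varpi_\lambda^{-k}\cO_\lambda\otimes\oC^\Lambda ,
\]
with $k$ so large that $\varphi$ and the $\cF u_j$ define elements of $\cN$. Since the $\Gamma_\Lambda$ are finite, $\cN$ is a finitely generated $\cO_\zeta$-module. The submodule $\cN_0$ generated by the $\cF u_j$ contains the germs of all elements of $\cF\cD$.

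Suppose that $\varphi\notin\cN_0$. By Krull's intersection theorem, $\varphi\notin\cN_0+\mathfrak m^l\cN$ for some $l$. Choose a linear form on $\cN$ that vanishes on this submodule but not on $\varphi$. Since $\mathfrak m^l\cO_\lambda$ contains a power of the maximal ideal of $\cO_\lambda$, the form depends only on finite jets. It is thus given by a Laurent functional. By Lemma \ref{l:AC} this is an Arthur-Campoli functional, which contradicts the hypothesis.

Hence $\varphi\in\cN_0$. As the $\Gamma_\Lambda$ are proper, (\ref{e:free}) holds over a neighborhood of $\zeta$. By Lemma \ref{l:indep} the local solutions are unique, and so they patch together.
\end{proof}

\section{Residues and generalized Eisenstein integrals}

We now express the integrand of (\ref{e:TF}) by $\varphi_F$. Three known results are needed.

First, by \cite[Lemmas 5.1, 5.5, 5.6 and Rem.~5.2]{PW}, the formula
\begin{equation}\label{e:psig}
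\psi_g=\Res_F\big[E_+(X_{F,v}:\cdot\,)\,\cF(X_{F,v}:g)\big]
\end{equation}
defines a surjection $g\mapsto\psi_g$ from $C_c^\infty(X_{F,v}:\tau_F)$ onto $\cA_{F,v}$, and
\begin{equation}\label{e:Eg}
E^\circ_F(\nu:x)\psi_g=\Res_F\big[E_+^F(\nu+\cdot:x)\,\mathrm i_{F,v}\,\cF(X_{F,v}:g)\big],\qquad x\in X_+ .
\end{equation}
Second, we have induction of relations \cite[Thm.~16.1]{AF}: if a Laurent functional annihilates $E_+(X_{F,v}:\cdot:y)$ for all $y$, then it annihilates $E_+^F(\nu+\cdot:x)\,\mathrm i_{F,v}$ for all $x\in X_+$, as a meromorphic identity in $\nu$. Third, by \cite[\S\S9, 13]{Pl1}, the map $\psi\mapsto E^\circ_F(\nu)\psi$ is injective for generic $\nu$, and
\begin{equation}\label{e:kernel}
\Res_F\big[E_+^F(\nu+\cdot:x)E^*(\nu+\cdot:x')\big]=E^\circ_F(\nu:x)E_F^\circ(-\bar\nu:x')^* .
\end{equation}

\begin{lem}\label{l:packet}
Let $\varphi\in\cP_R(X:\tau)$, and assume that $\varphi_F$ takes its values in $\cA_F$. Then
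\begin{equation}\label{e:integrand}
\Res_F\big[E_+^F(\nu+\cdot:x)\varphi(\nu+\cdot)\big]=E_F^\circ(\nu:x)\varphi_F(\nu),
\end{equation}
and $\cT_F\varphi$ extends smoothly to $X$.
\end{lem}

\begin{proof}
Fix a generic $\nu$. For each $v$ choose $g$ with $\psi_g=\varphi_{F,v}(\nu)$. The Laurent functional
\[
\Phi\mapsto\Res_F\big[\Phi\,\big(\pr_{F,v}\varphi(\nu+\cdot)-\cF(X_{F,v}:g)\big)\big]
\]
annihilates $E_+(X_{F,v}:\cdot:y)$. Hence it annihilates $E_+^F(\nu'+\cdot:x)\,\mathrm i_{F,v}$ for $\nu'$ outside a set of hyperplanes. This set depends only on $\Xi_F$ and on the poles of $E_+^F$, so we may take $\nu'=\nu$. Applying (\ref{e:Eg}) and summing over $v$, we obtain (\ref{e:integrand}).

Finitely many point evaluations give coordinates on $\cA_F$. Therefore $\varphi_F(\nu)=\cL[\varphi(\nu+\cdot)]$ for a fixed $\cA_F$-valued Laurent functional $\cL$ with real support. By \cite[Lemma 6.1(v)]{PW}, $\varphi_F$ decreases rapidly on $\varepsilon_F+i\aF^*$. On this set the derivatives in $x$ of $E_F^\circ(\nu:x)$ grow polynomially in $\nu$, locally uniformly on $X$ \cite[Lemma 10.8]{FI}. So the integral (\ref{e:TF}) is smooth on $X$.
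\end{proof}

\begin{lem}\label{l:values}
Let $\varphi\in\cP_R(X:\tau)$ and $F\subset\Delta$.
\begin{itemize}
\item[(i)] Assume that for all $v$ and generic $\nu$, the function $\pr_{F,v}\varphi(\nu+\cdot)$ is annihilated by the Arthur-Campoli functionals of $X_{F,v}$ with real support. Then $\varphi_F$ takes its values in $\cA_F$.
\item[(ii)] If $\varphi=\cF f$ with $f\in C_R^\infty(X:\tau)$, then this assumption holds, and $\varphi_F=\cF_Ff$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\ell$ be a scalar linear combination of evaluations at points of $X_{F,v,+}$, and assume that it vanishes on $\cA_{F,v}$. By (\ref{e:psig}), the Laurent functional $\phi\mapsto\ell(\Res_F[E_+(X_{F,v}:\cdot\,)\phi])$ annihilates all Fourier transforms for $X_{F,v}$. It is then an Arthur-Campoli functional \cite[Lemma 3.8]{PW}, and so $\ell(\varphi_{F,v}(\nu))=0$. Since $\cA_{F,v}$ is finite dimensional, it contains $\varphi_{F,v}(\nu)$.

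(ii) The assumption holds by \cite[Thm.~6.2]{PW}, so (\ref{e:integrand}) applies. Integrating (\ref{e:kernel}) against $f(x')$, we see that the left side of (\ref{e:integrand}) equals $E_F^\circ(\nu:x)\cF_Ff(\nu)$. The injectivity of $E^\circ_F(\nu)$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{t:rank1} and \ref{t:full}}

\begin{proof}[Proof of Theorem \ref{t:rank1}]
Lemma \ref{l:values} gives (a)$\Rightarrow$(b)$\Rightarrow$(c) and the last assertion. Assume (c). By Lemma \ref{l:packet}, $\cT_F\varphi$ extends smoothly when $|F|\le1$. Put
\[
B=\bigcup_{|F|\ge2}\ \bigcup_\Lambda\ \Gamma_\Lambda(\Xi_F+\aFc).
\]
This is an algebraic subset of $\C^r$ of codimension at least two. Let $J$ be its ideal.

For a polynomial $h$ we have $h\cdot\varphi\in\cP_R(X:\tau)$. Indeed, the identity $E^\circ(s\lambda)C^\circ(s:\lambda)=E^\circ(\lambda)$ shows that $C^\circ(s:\lambda)$ intertwines the actions of $\D(X)$ at $\lambda$ and at $s\lambda$. Moreover, $\cT_F(h\cdot\varphi)=h(D)\cT_F\varphi$ on $X_+$, and this function extends smoothly when $|F|\le1$.

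The functional $\Res_F$ in (\ref{e:TF}) takes derivatives of order less than some number $l$, independent of $h$, $\nu$ and $x$. If $h\in J^l$ and $|F|\ge2$, then each $h\circ\Gamma_\Lambda$ vanishes to order $l$ along $\Xi_F+\aFc$, and hence $\cT_F(h\cdot\varphi)=0$. Thus $\cT(h\cdot\varphi)$ extends smoothly for all $h\in J^l$. By Theorems \ref{t:BS} and \ref{t:free},
\[
h\cdot\varphi=\sum_jg_j^h\cdot\cF u_j\qquad(h\in J^l)
\]
with entire functions $g_j^h$.

By uniqueness, $h'g_j^h=hg_j^{h'}$ for $h,h'\in J^l$. The quotient $g_j=g_j^h/h$ is therefore independent of $h\neq0$, and so it is holomorphic outside $B$. By Riemann's second extension theorem it is entire. It follows that $\varphi=\sum_jg_j\cdot\cF u_j$. Applying Theorems \ref{t:free} and \ref{t:BS} once more, we obtain (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:full}]
Let $\Theta=1-\sum Z_i^2$, where the $Z_i$ form an orthonormal basis of $\fg$. This operator is elliptic on $X$, so the norms $\|\Theta^nf\|_2$ define the topology of $C_R^\infty(X)$. We have $(\Theta f)_\delta=(1-\Omega+2|\delta|^2)f_\delta$.

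Let $\tau=\tau_\delta$. Since the representation in $L^2(X_{F,v})$ is unitary, the Casimir operator of $M_F$ is bounded above on $\cA_{F,v}$ by minus the Laplacian of $K\cap M_F$, hence by $|\delta|^2$. Every parameter $\Lambda$ in $\cA_F$ therefore satisfies
\begin{equation}\label{e:Lambda}
|\Lambda|^2\le|\delta|^2+|\rho_\fb|^2 .
\end{equation}
For imaginary $\nu$, the operator $\Theta$ acts on the $\Lambda$-component of $\cF_Ff_\delta(\nu)$ by the scalar $s=1+|\nu|^2+2|\delta|^2+|\rho_\fb|^2-|\Lambda|^2$, and
\begin{equation}\label{e:s}
1+|\delta|^2+|\nu|^2\le s\le C(1+|\delta|^2+|\nu|^2).
\end{equation}
By (\ref{e:Pl}) and Theorem \ref{t:rank1}, the norms $\|\Theta^nf\|_2$ and $\sum_F\|\cF f\|_{F,2n}$ are equivalent. Thus $\cF$ is a topological embedding into $\PW_R(X)$.

Let $\varphi\in\PW_R(X)$. By Theorem \ref{t:rank1}, its truncation to $|\delta|\le k$ is the transform of a function $f^{(k)}\in C_R^\infty(X)$. By (\ref{e:norm}) these functions form a Cauchy sequence, and its limit has the transform $\varphi$.
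\end{proof}

\section{A functional equation with parameters}

In this section and the next, $X$ is algebraic and $F$ is fixed. Put $L=M_FA_F$ and $Y=L/L\cap H$. The open orbit $X'=P_FH/H$ is isomorphic to $N_F\times Y$. For a function $\phi$ on $Y$, let $\tilde\phi$ be its $N_F$-invariant extension to $X'$. Regular functions on the affine variety $X_\C=G_\C/G_\C^\sigma$ are also regarded as functions on $X$.

With the projection to $\bar\fn_F$ taken along $\mathfrak l+\fn_F$, define
\[
p(gH)=\det\big(\pr_{\bar\fn_F}\circ\Ad(g\sigma(g)^{-1})|_{\bar\fn_F}\big).
\]
Then $p(namH)=a^{-\mu}$, where $\mu=4\rho_F$. If $p(gH)\ne0$, the image of $\fn_F$ under the involution $\Ad(g)\sigma\Ad(g)^{-1}$ is complementary to $\mathfrak l+\fn_F$, and hence $\fg=\mathfrak l+\fn_F+\Ad(g)\mathfrak h$. The same holds over $\C$. So $\{p\ne0\}$ is the open orbit $N_{F\C}\times Y_\C$ in $X_\C$, and $p$ vanishes on the boundary of $X'$.

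By the Cartan-Helgason theorem, $\C[X_\C]$ is a multiplicity free sum of irreducible modules $V_\omega$, whose highest weights $\omega$ are Zariski dense in $\fb_\C^*$. Let $f_\omega$ be the highest weight vector with value $1$ at the origin. Then $p=f_\mu$ and $pf_\omega=f_{\omega+\mu}$. Let $U$ be the compact real form of $G_\C$ with Lie algebra $\mathfrak k+i\mathfrak p$, and let $\bar p$ be the regular function that equals the complex conjugate of $p$ on $U/U^\sigma$. It is a lowest weight vector in a copy of $V_\mu^*$, and $\bar pp$ is $L$-invariant.

By the Harish-Chandra isomorphism we identify $\D(Y)$ with the algebra of polynomials in $\omega$ that are invariant under $\omega\mapsto w(\omega+\rho_\fb)-\rho_\fb$, for $w$ in the Weyl group of $\fb$ in $\mathfrak l$. The identification is such that a polynomial $c$ acts on $V_\omega^{N_F}|_Y$ by $c(\omega)$. For arbitrary $\omega\in\fb_\C^*$, a function on $Y$ with these eigenvalues is said to be of \emph{type} $\omega$.

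Let $\mathcal K$ be the set of nonzero elements $\mu+\beta$, where $\beta$ is a $\fb$-weight of $V_\mu^*$. Since $V_\mu^*=U(\fn_F)\bar p$, each of them is a nonempty sum of roots in $\fn_F$. Put
\[
Z_\omega=\prod_{\kappa\in\mathcal K}\big(\Omega-\langle\omega+\kappa,\omega+\kappa+2\rho_\fb\rangle\big)=\sum_ic_i(\omega)\Omega^i .
\]
The set $\mathcal K$ is stable under the Weyl group of $\fb$ in $\mathfrak l$, so $c_i\in\D(Y)$.

\begin{lem}\label{l:BS}
There is a polynomial $b$ on $\fb^*_\C$ such that
\[
Z_\omega(\bar p\,p\,\tilde\phi)=b(\omega)\,\tilde\phi\quad\text{on }X'
\]
for all $\omega$ and all $\phi\in C^\infty(Y)$ of type $\omega$. Up to a nonzero constant, $b$ is a product of factors $\langle\omega,\kappa\rangle+c$, where $c\in\mathbb Q$, $\kappa$ lies in the root lattice of $\fb$, and $\kappa|_{\aF}\ne0$.
\end{lem}

\begin{proof}
For arbitrary $\phi\in C^\infty(Y)$ put $T\phi=\sum_i\Omega^i(\bar pp\,\widetilde{c_i\phi})$. First let $\phi=f|_Y$ with $f\in V_\omega^{N_F}$. Then $pf\in V_{\omega+\mu}$. Hence $\bar ppf$ lies in the sum of $V_\omega$ and the $V_{\omega+\kappa}$, $\kappa\in\mathcal K$. The operator $Z_\omega$ annihilates the latter modules, and on $V_\omega$ it is the scalar
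\[
z(\omega)=\prod_{\kappa\in\mathcal K}\big(-\langle\kappa,2\omega+2\rho_\fb+\kappa\rangle\big).
\]
The space $V_\omega^{N_F}$ is a full weight space for $\aF$, and it is irreducible under $L$. As $\bar pp$ is $L$-invariant, the $V_\omega$-component of $\bar ppf$ is a scalar multiple $B(\omega)f$. Taking $f=f_\omega$, we find
\[
B(\omega)=\|f_{\omega+\mu}\|^2/\|f_\omega\|^2 ,
\]
with norms in $L^2(U/U^\sigma)$.

By Schur orthogonality and \cite[Ch.~V, \S4]{GGA}, we have $\|f_\omega\|^{-2}=\dim V_\omega\cdot\mathbf c(\omega+\rho_\fb)$. Here $\mathbf c$ is Harish-Chandra's function for the noncompact dual of $U/U^\sigma$, parametrized so that $\mathbf c(\rho_\fb)=1$. Insert the formulas of Weyl and of Gindikin and Karpelevich. The factors for roots orthogonal to $\mu$ cancel in $B(\omega)$. Since $\mu$ is a spherical highest weight, the remaining quotients of gamma functions are rational. Thus $zB$ is a constant times a quotient of products of factors of the stated kind.

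The algebra $\C[X_\C]^{N_F}$ becomes $\C[Y_\C]$ when $p$ is inverted. Since $1/p$ can be approximated to any order by polynomials in $p$, the algebra realizes every finite jet at every point of $Y$. For $\phi$ in this algebra we have seen that $T\phi$ is annihilated by $\fn_F$. At a point $ny$ this condition involves only a finite jet of $\phi$ at $y$, so it holds for all smooth $\phi$. Hence $T\phi=\widetilde{b\phi}$ for a differential operator $b$ on $Y$. This operator commutes with $L$, so $b\in\D(Y)$. On a Zariski dense set $b(\omega)=z(\omega)B(\omega)$, and the lemma follows.
\end{proof}

Let $\tau=\tau_\delta$, and let $\psi\in\cA_{F,e}$ be a unit vector with parameter $\Lambda$. Define $\psi_\nu(namH)=a^{\nu+\rho_F}\psi(m)$ on $X'$, and put $\psi_\nu=0$ elsewhere. On $Y$ this function has the type $\omega=-\Lambda-\nu-\rho_\fb$.

\begin{lem}\label{l:I}
For $g\in C_R^\infty(X)\otimes V_\tau$, the integral $I(\nu)=\int_X\langle\psi_\nu,g\rangle\,dx$ continues meromorphically to $\aFc$. There exist $k$, $N$ and $C$, independent of $\delta$, $\psi$ and $g$, such that
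\[
I(\nu)\prod_{j=0}^{k-1}b(j\mu-\Lambda-\nu-\rho_\fb)
\]
is holomorphic for $|\re\nu|<1$ and bounded there by $C(1+|\delta|+|\nu|)^N\|g\|_{C^N}$.
\end{lem}

\begin{proof}
The smooth vectors of $L^2(X_{F,e})$ are bounded functions \cite{KSS}. Hence all left derivatives of $\psi$ are bounded. By the closed graph theorem, the supremum norm is dominated by the graph norm of a power of the operator $\Theta$ for $M_F$. With (\ref{e:Lambda}) this gives $\|\psi\|_\infty\le C(1+|\delta|)^N$.

On compact subsets of $X$, a regular function on $\{p\ne0\}$ is bounded by a constant times a power of $|p|^{-1}$. We apply this twice. First, for $\beta$ in a lattice of $\aF^*$, $a^\beta$ is the absolute value of such a function, obtained by evaluating a character of $L$ at $l\sigma(l)^{-1}$. Second, on the affine orbit $\{p\ne0\}$, every vector field from $\fg$ is a combination with regular coefficients of vector fields from $\mathfrak l+\fn_F$.

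It follows that for $\re\nu$ in a bounded set, the derivatives of $\psi_\nu$ up to a given order are locally $O(|p|^{-k_0})$, with $k_0$ independent of $\psi$. For large $k$, the function $\psi_{\nu-k\mu}=p^k\psi_\nu$ is therefore differentiable to that order on all of $X$. It depends holomorphically on $\nu$, and it is bounded by $C\|\psi\|_\infty$ on the support of $g$.

By Lemma \ref{l:BS}, the identity
\[
b(\omega)\,\psi_\nu=Z_\omega(\bar p\,\psi_{\nu-\mu})
\]
holds on all of $X$ whenever $\nu$ has been shifted by a sufficiently large multiple of $-\mu$. As usual, it then provides the meromorphic continuation of the distribution $\psi_\nu$, and it remains valid for the continuation. Apply it $k$ times and transpose the differential operators to $g$. Their coefficients are polynomial in $\omega$, so the estimate follows from (\ref{e:Lambda}).
\end{proof}

The same results hold for each $v\in{}^F\mathcal W$, with $vHv^{-1}$ in place of $H$.

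\section{Proof of Theorem \ref{t:sup}}

We use three further facts from the literature.

(A) The infinitesimal characters $\chi$ of the discrete series of $X_{F,v}$ lie in a fixed rational lattice; see \cite{OM} or \cite[Thm.~1.1]{KKOS}. (On the compact center of $M_F$ this is the integrality of characters.) Up to sign, the parameters $\Lambda$ are restrictions of these characters to a Cartan subspace, so they too lie in a lattice. In particular there is an integer $m_0$ such that
\[
\langle\chi,\beta^\vee\rangle,\ \langle\Lambda,\kappa\rangle\in m_0^{-1}\Z
\]
for all roots $\beta$ of $\fg_\C$ and all $\kappa$ in the root lattice of the Cartan subspace.

(B) For $\psi\in\cA_F$, the unnormalized Eisenstein integral $\int_K\tau(k)\psi_\nu(k^{-1}x)\,dk$ equals $E^\circ_F(\nu:x)C(\nu)\psi$, with a meromorphic function $C(\nu)\in\operatorname{End}\cA_F$. For generic imaginary $\nu$, the operator $C(\nu)^*C(\nu)$ is a scalar $\mathbf m(\xi:\nu)^{-1}$ on the part of $\cA_F$ that belongs to a discrete series representation $\xi$. Here $\mathbf m$ is a fixed multiple of the Plancherel factor of the standard intertwining operator between $P_F$ and $\bar P_F$. These are the Maass-Selberg relations \cite[Thm.~2]{CD}, combined with \cite[Cor.~11.21]{Pl2}.

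(C) Embed $\xi$ into a minimal principal series of $M_F$. The product formula and the formulas in real rank one (\cite{HC}; see also \cite[\S3 and Appendix]{Ar2}) then give
\[
\mathbf m(\xi:\nu)=c\prod_\beta\langle\chi+\nu,\beta^\vee\rangle\;t_\beta\big(\tfrac\pi2\langle\chi+\nu,\beta^\vee\rangle\big).
\]
The product is over the roots in $\fn_{F\C}$ of a maximally split Cartan subalgebra of $\mathfrak l$, and $\chi$ represents the infinitesimal character of $\xi$. Each $t_\beta$ is $1$, $\tan$ or $\cot$, and $|c|$ is independent of $\xi$. The sources differ in their conventions for the signs of $\chi$ and $\nu$, which does not affect the argument.

\begin{lem}\label{l:unif}
There exist $C$ and $N$ such that
\[
\|\cF_Fg(\nu)\|\le C(1+|\delta|+|\nu|)^N\|g\|_{C^N}
\]
for all $\delta\in\widehat K$, $g\in C_R^\infty(X:\tau_\delta)$ and $\nu\in i\aF^*$.
\end{lem}

\begin{proof}
We first show that $\dim\cA_F$ grows at most polynomially in $|\delta|$. This is clear for $F=\emptyset$. Otherwise apply Lemma \ref{l:gen} to $X_{F,v}$. A joint eigenfunction is analytic, so it is determined by its pairings with the generators $u_j$. Each joint eigenspace thus has dimension at most $C\dim\tau_\delta$. The number of eigenspaces is polynomially bounded by (A) and (\ref{e:Lambda}).

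Choose an orthonormal basis $(\psi_i)$ of $\cA_F$ such that each $\psi_i$ belongs to a single $v$, a single parameter $\Lambda$ and a single representation $\xi_i$. Let $I_i$ be the corresponding function of Lemma \ref{l:I}. Since $g$ is spherical, $I_i(\nu)=\langle C(\nu)\psi_i,\cF_Fg(\nu)\rangle$ for imaginary $\nu$. By (B), the vectors $\mathbf m(\xi_i:\nu)^{1/2}C(\nu)\psi_i$ form an orthonormal basis. Hence
\begin{equation}\label{e:Phi}
\Phi(\nu):=\langle\cF_Fg(\nu),\cF_Fg(-\bar\nu)\rangle=\sum_i\mathbf m(\xi_i:\nu)\,I_i(\nu)\,\overline{I_i(-\bar\nu)}
\end{equation}
for generic imaginary $\nu$, and then as a meromorphic identity.

Consider the linear factors in Lemma \ref{l:I} and the linear functions in (C). By Lemma \ref{l:BS} and (A), each has the form $\langle\nu,\kappa\rangle+s$. Here $\kappa$ belongs to a fixed finite subset of $\aF^*\setminus\{0\}$, and $s\in m_1^{-1}\Z$ for a fixed integer $m_1$. Choose $\varepsilon\in(0,1)$ such that $|\re\langle\nu,\kappa\rangle|<1/(2m_1)$ for all these $\kappa$ on the tube $T=\{|\re\nu|<\varepsilon\}$. A factor with $s\ne0$ has modulus at least $1/(2m_1)$ on $T$. A factor $t_\beta$, multiplied by $\langle\nu,\kappa\rangle$, is holomorphic and $O(1+|\nu|)$ on $T$, uniformly in $s$. Moreover, $|\chi|\le C(1+|\delta|)$ by (\ref{e:Lambda}).

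It now follows from (\ref{e:Phi}) that there is a fixed product $\varpi$ of nonzero real linear forms such that $\varpi\Phi$ is holomorphic on $T$ and
\[
|\varpi(\nu)\Phi(\nu)|\le C(1+|\delta|+|\nu|)^{N}\|g\|_{C^N}^2,\qquad\nu\in T .
\]
Each zero hyperplane of $\varpi$ meets $T$ in a connected set containing $0$, and $\Phi$ is regular on $i\aF^*$. So $\Phi$ is itself holomorphic on $T$.

We remove the factors of $\varpi$ from the estimate one at a time, shrinking the tube at each step. Given a linear factor and a point $\nu$, take a complex line through $\nu$ in a fixed transversal direction. On one of two circles in this line, centered at $\nu$ and of fixed small radii, the factor is bounded below by a fixed positive constant. The maximum principle on that disk gives the estimate without the factor. Since $\Phi(\nu)=\|\cF_Fg(\nu)\|^2$ on $i\aF^*$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sup}]
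The seminorms (\ref{e:sup}) dominate those in (\ref{e:norm}), because $\sum_\delta(1+|\delta|)^{-n}$ converges for large $n$. Conversely, let $\varphi\in\PW_R(X)$. By Theorem \ref{t:full}, $\varphi=\cF f$ with $f\in C_R^\infty(X)$. Apply Lemma \ref{l:unif} to $g=(\Theta^nf)_\delta$, whose $C^N$-norm is at most $C\|\Theta^nf\|_{C^N}$ by Bessel's inequality on $K$. With (\ref{e:s}) we obtain
\[
(1+|\delta|^2+|\nu|^2)^n\,\|(\varphi_\delta)_F(\nu)\|\le C(1+|\delta|+|\nu|)^N\,\|\Theta^nf\|_{C^N}.
\]
Since $N$ does not depend on $n$, the seminorms (\ref{e:sup}) are finite and continuous.
\end{proof}

\section{The necessity of the estimates for the residues}

For a fixed $K$-type, the decrease of the residues $\varphi_F$ follows from that of $\varphi$. We show that this fails when the $K$-type varies. The space $X$ is again arbitrary. Write $F\sim F'$ if $\aF$ and $\mathfrak a_{F'\mathrm q}$ are conjugate under $W$.

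\begin{theorem}\label{t:sharp}
Let $F\ne\emptyset$, and assume that some $X_{F,v}$ has discrete series. If {\rm(\ref{e:norm})} is required in Definition {\rm\ref{d:PW}} only for the sets $F'\not\sim F$, then the resulting space is strictly larger than $\cF C_R^\infty(X)$. In particular, the estimates for $\varphi_\emptyset=\varphi$ suffice if and only if $L^2(X)$ equals its most continuous part.
\end{theorem}

\begin{proof}
The resulting space is a Fr\'echet space for the remaining seminorms together with those of the individual spaces $C_R^\infty(X:\tau_\delta)$. If it were equal to $\cF C_R^\infty(X)$, the open mapping theorem would give $C$, $n$ and a finite set $\vartheta\subset\widehat K$ such that
\begin{equation}\label{e:false}
\|f\|_2\le C\sum_{F'\not\sim F}\|\cF f\|_{F',n}+C\sum_{\delta\in\vartheta}\|(\Theta^nf)_\delta\|_2,\qquad f\in C_R^\infty(X).
\end{equation}

Let $S_F$ be the real space of all $\Lambda+\nu$, with $\Lambda\in\fb_\R^*$ orthogonal to $\aF^*$ and $\nu\in i\aF^*$. These spaces have the same dimension for all $F$. If $S_F=wS_{F'}$ with $w\in W(\fb)$, then $\aF=w\mathfrak a_{F'\mathrm q}$. This implies $F\sim F'$, since elements of $\aq$ that are conjugate under $W(\fb)$ are conjugate under $W$. We can thus choose $\lambda_0\in S_F$ outside $W(\fb)S_{F'}$ for all $F'\not\sim F$.

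Let $Q_j$ be generators of $\D(X)$ such that $\gamma(Q_j)$ is homogeneous of degree $k_j>0$, and put $s_j=\gamma(Q_j:\lambda_0)$. The map $(\gamma(Q_j))_j$ is proper and separates the $W(\fb)$-orbits. Hence
\begin{equation}\label{e:gap}
\max_j|\gamma(Q_j:\lambda)-s_j|\ge c>0\qquad(\lambda\in S_{F'},\ F'\not\sim F).
\end{equation}

By the rank condition (\cite{OM}, \cite[Thm.~16.1]{Pl1}), $X_{F,v}$ has a Cartan subspace $\mathfrak t\subset\mathfrak k$. Then $\mathfrak t+\aF$ is a Cartan subspace of the tangent space at $vH$. A conjugation of its complexification to $\fb_\C$ carries $i(\mathfrak t+\aF)^*$ to a $W(\fb)$-translate of $S_F$. So there is a real covector $\eta\in(\mathfrak t+\aF)^*$ at $vH$ such that the principal symbol of each $Q_j$ has the value $s_j$ at $i\eta$. Since $\lambda_0\notin W(\fb)S_\emptyset$, we have $\eta(Z)\ne0$ for some $Z\in\mathfrak t$.

In coordinates centered at $vH$, fix a test function $\phi\ne0$. For small $h>0$ put
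\[
f^h(x)=h^{-\dim X/4}\,\phi(h^{-1/2}x)\,e^{i\eta(x)/h}.
\]
Then $f^h\in C_R^\infty(X)$, the norm $\|f^h\|_2$ has a positive limit, and $\|\Theta^lf^h\|_2=O(h^{-2l})$ for all $l$. Let $Q$ be a differential operator of order $k$ whose principal symbol has the value $s$ at $i\eta$. The substitution $x=h^{1/2}y$ shows that
\[
\|(h^kQ-s)^lf^h\|_2=O(h^{l/2})\qquad(l\in\N).
\]
Apply this to $Q_j$. On the transforms $\cF_{F'}$, the operator $h^{k_j}Q_j$ acts by the scalars $\gamma(Q_j:h(\Lambda+\nu))$. By (\ref{e:gap}) and (\ref{e:Pl}), we get $\|\cF f^h\|_{F',0}=O(h^\infty)$ for $F'\not\sim F$. Next apply it to the vector field $Z$. Here $s\neq0$, and $Z$ is bounded on each isotypic component, so $\|f^h_\delta\|_2=O(h^\infty)$ for each $\delta$.

By the Cauchy-Schwarz inequality and the bounds for $\Theta^lf^h$, the right side of (\ref{e:false}) tends to $0$ for $f=f^h$. This is a contradiction. The last assertion follows, since $L^2(X)$ equals its most continuous part exactly when $\cA_F=0$ for all $F\ne\emptyset$ and all $\tau$.
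\end{proof}

The following example shows that it does not help to impose estimates uniform in the $K$-type on the whole complex minimal principal series.

\begin{exa}
Let $X$ be the group $\mathrm{SU}(1,1)$. Write the first row of $x\in X$ as $(a,b)$, with $|a|=\cosh t$, and measure supports by $t$. Normalize the principal series $\pi_{\pm,\lambda}$ and $\Omega$ so that $\Omega$ acts by $\lambda^2-1$. In the compact picture $\|\pi_{\pm,\lambda}(x)\|\le e^{t|\re\lambda|}$.

The function $u_n=a^{-n}$ has a single $K\times K$-type, of size $O(n)$, and $\Omega u_n=((n-1)^2-1)u_n$. Put $g_n=\phi(t)u_n$, where $\phi$ is smooth, equal to $1$ for $t\le R/3$ and to $0$ for $t\ge2R/3$. We claim that there is $c>0$ such that, for every $k$,
\begin{equation}\label{e:ex}
\sup_{\lambda\in\C}\ (1+n+|\lambda|)^ke^{-R|\re\lambda|}\,\|\pi_{\pm,\lambda}(g_n)\|=O(e^{-cn}).
\end{equation}

Choose $\varepsilon\in(0,\frac14)$ with $\cosh t\ge e^{3\varepsilon t}$ for $t\ge R/3$. If $|\re\lambda|\ge\varepsilon n$, the support of $g_n$ gives
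\[
\|\pi_{\pm,\lambda}(\Omega^jg_n)\|\le Cn^{2j}e^{-\varepsilon Rn/3}e^{R|\re\lambda|}.
\]
If $|\re\lambda|\le\varepsilon n$ and $n$ is large, the integral $\pi_{\pm,\lambda}(u_n)$ converges. It vanishes, because the eigenvalues of $\Omega$ differ. Replacing $g_n$ by $g_n-u_n$, we obtain
\[
\|\pi_{\pm,\lambda}(\Omega^jg_n)\|\le Cn^{2j}\int_{R/3}^\infty e^{(2-2\varepsilon n)t}\,dt .
\]
This proves (\ref{e:ex}).

The transform of the compactly supported distribution $\sum_ng_n$ thus satisfies the Paley-Wiener estimates on all of $\C$, together with all its left and right $K$-derivatives. It also satisfies all Arthur-Campoli relations. But the distribution is not smooth, since $g_n(e)=1$ for all $n$.

Consequently the nonminimal cuspidal parabolic subgroups cannot be left out of the growth conditions in Delorme's theorem \cite{D05}, as is done in the restatement \cite[Thm.~1 and Rem.~1]{OP1}. The example does not concern sections of a fixed vector bundle over $G/K$, which are the subject of that paper.
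\end{exa}

\end{document}
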